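\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spectral rigidity of one-holed tori and pairs of pants]
{Dirichlet and Neumann spectral rigidity of one-holed tori and pairs of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we consider the Laplacian on a compact orientable hyperbolic surface with geodesic boundary and Euler characteristic $-1$. We prove that the Dirichlet spectrum determines such a surface among all compact hyperbolic surfaces with geodesic boundary, and that the Neumann spectrum determines it among the orientable ones. For the one-holed torus this answers a question left open by Buser and Semmler in 1988.
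\end{abstract}

\maketitle

\section{Introduction}

In this paper we solve the inverse spectral problem for the two simplest hyperbolic surfaces with geodesic boundary, the one-holed torus and the pair of pants. For closed orientable hyperbolic surfaces the problem has a long history. The Laplace spectrum is equivalent to the length spectrum \cite{Hu}, and it determines a generic surface \cite{Wo}, but not every surface \cite{Vi,Su,Bu}.

Rigidity with no genericity assumption is known in few cases. Haas \cite{Ha} proved that a one-holed torus of given boundary length is determined by the lengths of its closed geodesics. Buser and Semmler \cite{BS} removed the assumption on the boundary length. The corresponding question for the Laplacian, with Dirichlet or Neumann boundary conditions, was left open there, and we know of no later answer.

The two questions differ because the eigenvalues of a surface with boundary do not see the closed geodesics alone. The trace formula \cite{Gu,BoSt} mixes them with all the periodic billiard trajectories, and does not record the number of bounces. When the boundary is long, the shortest trajectories are even contractible. The heat invariants give the area and the total boundary length, and so do not distinguish a one-holed torus from a pair of pants. For larger surfaces, B\'erard and Webb \cite{BW} found Neumann isospectral hyperbolic surfaces with geodesic boundary of which only one is orientable.

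We show that none of this obstructs rigidity in Euler characteristic $-1$: \emph{every one-holed torus and every pair of pants is determined up to isometry by its Dirichlet spectrum, and, among orientable surfaces, by its Neumann spectrum} (see Theorem \ref{th:main}). Neither the topological type nor the boundary lengths are assumed to be known. Along the way we find what the spectrum says about the individual boundary lengths in any topological type (Proposition \ref{pr:boundary}).

The paper is organised as follows. In Section \ref{se:trace} we recall the trace formula and extract spectral invariants from it. The separation of orientation preserving from orientation reversing trajectories is due to Doyle and Rossetti \cite{DR1,DR2}. We include a proof, since we need it for both boundary conditions. Section \ref{se:geo} reviews the geometry of pairs of pants and one-holed tori. Section \ref{se:main} is new and contains the proof of Theorem \ref{th:main}. As in the work on length spectra \cite{Ha,BS}, we locate a few short curves in the spectrum one after another, but we have to do so in the presence of billiard trajectories. Section \ref{se:con} lists the cases that we do not settle.

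\section{Spectral invariants of bordered surfaces}\label{se:trace}

By a \emph{bordered surface} we mean a compact connected hyperbolic surface with non-empty geodesic boundary. We denote its boundary lengths by $L_1,L_2,\dots$ and their sum by $L$. Spectra and length spectra are counted with multiplicity.

\subsection{The reflection group}

Write $X=\Gamma\backslash\Omega$, where $\Omega$ is a convex subset of the hyperbolic plane $\HH$. Let $N$ be the group generated by the reflections in the boundary lines of $\Omega$. Then $G=N\rtimes\Gamma$ is discrete and $G\backslash\HH=X$. The $N$-translates of the boundary lines are called \emph{mirrors}. They are pairwise disjoint, and the reflections in them are the only non-trivial elements of finite order in $G$.

Neumann eigenfunctions on $X$ lift to $G$-invariant eigenfunctions on $\HH$. Dirichlet eigenfunctions lift to eigenfunctions which transform by the character $\eps_D\colon G\to\{\pm1\}$, equal to $1$ on $\Gamma$ and to $-1$ on reflections. We write $\eps=1$ or $\eps=\eps_D$ according to the boundary condition.

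The orientation preserving subgroup $G^+$ is torsion free, and $S=G^+\backslash\HH$ is a closed surface. The surface $X$ is orientable if and only if $\eps_D$ is trivial on $G^+$. In that case $S$ is the double of $X$.

An element $\gamma\in G$ of infinite order is a translation or a glide reflection, of length $\ell(\gamma)$. Its centraliser $Z(\gamma)$ consists of the elements which preserve its oriented axis. It is isomorphic to $\ZZ\times\ZZ/2$ if the axis is a mirror, and to $\ZZ$ otherwise. Let $\lambda(\gamma)$ be the least positive length of an element of $Z(\gamma)$, and put
$$
v(\gamma)=\begin{cases}\lambda(\gamma)/2&\text{if $Z(\gamma)$ contains the reflection in the axis,}\\
\lambda(\gamma)&\text{otherwise.}\end{cases}
$$
We define
$$
W^+_\eps(\ell)=\sum_{\substack{[\gamma]\ \text{translation}\\ \ell(\gamma)=\ell}}\eps(\gamma)v(\gamma),\qquad
W^-_\eps(\ell)=\sum_{\substack{[\gamma]\ \text{glide}\\ \ell(\gamma)=\ell}}\eps(\gamma)v(\gamma),
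$$
where the sums are over conjugacy classes of $G$. For $\eps=1$ we write simply $W^\pm$.

The weight $v$ makes sense in any cocompact discrete group. Let $G'\subset G''$ be two such groups. Let $E\subset G'$ be a finite union of $G''$-conjugacy classes of elements of infinite order. Then
\begin{equation}\label{eq:index}
\sum_{G'\text{-classes in }E}v_{G'}(\gamma)=[G'':G']\sum_{G''\text{-classes in }E}v_{G''}(\gamma).
\end{equation}
Indeed, the two sums are the covolumes of $G'$ and $G''$ acting on the disjoint union of the axes of the elements of $E$.

\subsection{Trace formula}

Let $\mu_j$ be the eigenvalues of $X$, and let $p(t)$ be the diagonal value of the heat kernel of $\HH$. The Selberg trace formula for $(G,\eps)$ reads \cite{Gu,BoSt,DR2}
\begin{multline}\label{eq:trace}
\sum_je^{-t\mu_j}=\operatorname{Area}(X)\,p(t)\\
+\frac{e^{-t/4}}{\sqrt{4\pi t}}\left[\pm\frac L4+\sum_{\ell>0}
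\left(\frac{W^+_\eps(\ell)}{2\sinh\frac\ell2}+\frac{W^-_\eps(\ell)}{2\cosh\frac\ell2}\right)e^{-\ell^2/4t}\right],
\end{multline}
with the sign $+$ for Neumann and $-$ for Dirichlet conditions.

It is obtained, as for closed surfaces, by summing the heat kernel over $G$ and collecting conjugacy classes. A point at distance $\rho$ from the axis of $\gamma$ is moved by a distance $D$ with
$$
\sinh^2\tfrac D2=\sinh^2\tfrac\ell2+C^2\sinh^2\rho,
$$
where $C=\sinh\frac\ell2$ for a translation and $C=\cosh\frac\ell2$ for a glide. This accounts for the two denominators. The reflections are the case $\ell=0$, with $v=L_j/2$ for the $j$-th boundary component.

\begin{proposition}[cf.\ \cite{DR1,DR2}]\label{pr:sep}
Two bordered surfaces with the same Dirichlet spectrum, or with the same Neumann spectrum, have the same area, the same $L$, and the same functions $W^+_\eps$ and $W^-_\eps$.
\end{proposition}

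\begin{proof}
Letting $t\to0$ in \eqref{eq:trace} gives the area, then $L$, and then the coefficients of the terms $e^{-\ell^2/4t}$ in order of increasing $\ell$. So if $A$ and $B$ denote the differences between the two surfaces of $W^+_\eps$ and of $W^-_\eps$, then
\begin{equation}\label{eq:AB}
B(\ell)=-\coth(\ell/2)\,A(\ell).
\end{equation}
Suppose that $A(\ell_0)\ne0$. Both $A(\ell_0)$ and $B(\ell_0)$ are rational multiples of $\ell_0$, so $q=e^{\ell_0}>1$ is rational.

Let $p$ be an odd prime, and let $\gamma$ be an element of length $p\ell_0$ in either of the two reflection groups. Put $n=\ell(\gamma)/\lambda(\gamma)$. We claim that if $p\nmid n$, then $n\le K$ for a constant $K$ independent of $p$.

Realise both groups in $O(2,1)$, and let $F$ be the field generated by their matrix entries. It is finitely generated, so its algebraic elements form a number field $F_0$. It contains $2\cosh\lambda(\gamma)$, so $e^{\lambda(\gamma)}=q^{p/n}$ has degree at most $2$ over $F$. Since $p$ and $n$ are coprime, the same holds for $q^{1/n}$. Hence $q^{1/n}$ has degree at most $2[F_0:\QQ]$ over $\QQ$. On the other hand, if a prime occurs in $q$ with exponent $i\neq0$, ramification at that prime shows that this degree is at least $n/|i|$. The claim follows.

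The classes with $p\mid n$ are the $p$-th powers of the classes of length $\ell_0$. Since $p$ is odd, this correspondence is bijective and preserves $\eps$, $v$ and the type of the element. Choose an integer $M$, divisible by $2\cdot K!$, such that $A_1=MA(\ell_0)/\ell_0$ and $MB(\ell_0)/\ell_0$ are integers. Then
$$
A_p=MA(p\ell_0)/\ell_0,\qquad B_p=MB(p\ell_0)/\ell_0
$$
are integers, and $A_p\equiv A_1\pmod p$. In particular $A_p\neq0$ for large $p$. By \eqref{eq:AB},
$$
A_p+B_p=-\frac{2A_p}{q^p-1}
$$
is then a non-zero integer, so $|A_p|\ge(q^p-1)/2$.

However, \eqref{eq:index} and the prime geodesic theorem for $S$ \cite{Hu,Bu} give $\sum_{\ell\le R}W^+(\ell)\sim e^R/2$. Hence $|W^+_\eps(\ell)|\le W^+(\ell)=o(e^\ell)$, and $A_p=o(q^p)$. This contradiction shows that $A=B=0$.
\end{proof}

\begin{corollary}\label{co:inv}
The Dirichlet spectrum determines whether a bordered surface is orientable. For orientable surfaces, either spectrum determines $W^+$, $W^-$ and the length spectrum of the double.
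\end{corollary}

\begin{proof}
By \eqref{eq:index}, the heat trace of $S$ twisted by $\eps_D|_{G^+}$ is twice the sum of the area term and the $W^+_{\eps_D}$ term of \eqref{eq:trace}. It is therefore determined by the Dirichlet spectrum. Its limit as $t\to\infty$ is $1$ if $\eps_D$ is trivial on $G^+$, and $0$ otherwise. This proves the first statement.

If $X$ is orientable, then $W^+_{\eps_D}=W^+$ and $W^-_{\eps_D}=-W^-$. Moreover, $2W^+(\ell)$ is the sum of the primitive lengths of the oriented closed geodesics of length $\ell$ in $S$. This gives the length spectrum of $S$ by induction on $\ell$.
\end{proof}

\subsection{Boundary lengths}

Given a finite list of positive numbers, replace two equal entries $x,x$ by the single entry $2x$, and repeat until all entries are distinct. We call the result the \emph{reduced list}. It depends only on the sums of the entries in the various sets $2^{\ZZ}x=\{2^ix:i\in\ZZ\}$. Indeed, these sums are preserved at each step, and a sum of distinct powers of $2$ determines its terms.

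\begin{proposition}\label{pr:boundary}
Two orientable bordered surfaces with the same function $W^-$ have the same reduced list of boundary lengths.
\end{proposition}

\begin{proof}
The stabiliser of a mirror over the $j$-th boundary component is generated by the reflection $r$ in it and a translation $\tau$ of length $L_j$. For each $i\ge1$, the two glides $r\tau^{i}$ and $r\tau^{-i}$ together contribute $L_j$ to $W^-(iL_j)$.

Any other glide is an odd power of a primitive glide $\gamma$, which generates its centraliser. The element $\gamma$ is not conjugate to $\gamma^{-1}$. Indeed, a conjugating element $\theta$ would reverse the axis, so $\theta$ or $\theta\gamma$ would be a half-turn, and $G$ contains no half-turns. The number of classes of such $\gamma$ of length $\ell$ is therefore even, say $2\nu(\ell)$.

Every positive integer is uniquely the product of an odd number and a power of $2$. Thus
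$$
W^-(\ell)=\sum_{i\ \mathrm{odd}}U(\ell/i),\qquad\text{where}\quad
U(\ell)=2\ell\,\nu(\ell)+\sum_{j:\ \ell/L_j\in\{1,2,4,\dots\}}L_j .
$$
The first relation determines $U$ by induction on $\ell$. Given $x>0$, choose $\ell\in2^\ZZ x$ larger than the total boundary length of both surfaces. The remainder of $U(\ell)$ modulo $2\ell$ is then the sum of those $L_j$ which lie in $2^\ZZ x$.
\end{proof}

\begin{remark}
It follows that two isospectral orientable bordered surfaces, each having pairwise distinct boundary lengths, have the same boundary lengths and the same genus.
\end{remark}

\section{Geodesics on surfaces of Euler characteristic $-1$}\label{se:geo}

In this section we collect the geometric facts needed below; see \cite[Chapters 2 and 3]{Bu} for the trigonometry. An arc with endpoints on the boundary is \emph{essential} if it cannot be homotoped into the boundary. A \emph{chord} is a geodesic segment which meets the boundary exactly at its endpoints. Chords are essential. An \emph{orthogeodesic} is a chord perpendicular to the boundary at both ends. It is the shortest arc in its homotopy class.

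\subsection{The pair of pants}

A pair of pants $P$ is determined by the lengths $L_1,L_2,L_3$ of its boundary components $\partial_1,\partial_2,\partial_3$. Its three seams cut it into two congruent right-angled hexagons. Identifying them gives a \emph{folding map} from $P$ to one hexagon, which preserves the lengths of paths.

Let $s_{ij}$ be the length of the seam from $\partial_i$ to $\partial_j$. Let $k_i$ be the length of the altitude of the hexagon from the side on $\partial_i$ to the opposite seam. Then, up to permutation of the indices,
\begin{equation}\label{eq:hex}
\cosh s_{12}=\frac{\cosh\frac{L_3}2+\cosh\frac{L_1}2\cosh\frac{L_2}2}{\sinh\frac{L_1}2\sinh\frac{L_2}2},
\qquad \cosh k_1=\sinh s_{12}\,\sinh\frac{L_2}2 .
\end{equation}

\begin{lemma}\label{lm:pants}
\begin{enumerate}
\item[(a)] An arc from $\partial_i$ to $\partial_j$, $i\neq j$, has length at least $s_{ij}$. Equality holds only for the seam.
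\item[(b)] An essential arc from $\partial_i$ to itself has length at least $2k_i$. Equality holds only for the simple orthogeodesic formed by the two altitudes.
\item[(c)] A closed geodesic which is not a multiple of a boundary component has length at least $\max_iL_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by folding. The complement of the seam opposite $\partial_i$ retracts onto $\partial_i$. So an arc as in (b) meets that seam, and each of its two halves folds to a path at least as long as the altitude. For the same reason a geodesic as in (c) meets all three seams. Its folded image travels between any two seams and back, and the distances between the seams are the numbers $L_i/2$.
\end{proof}

\subsection{The one-holed torus}

Let $T$ be a one-holed torus with boundary length $L$. By a \emph{simple geodesic} of $T$ we mean a simple closed geodesic other than $\partial T$. Each simple geodesic $\gamma$ is disjoint from exactly one simple orthogeodesic $\gamma^*$, and all simple orthogeodesics arise in this way. The arc $\gamma^*$ meets a simple geodesic $\alpha$ as many times as $\gamma$ crosses $\alpha$. Two distinct arcs $\alpha^*,\gamma^*$ are disjoint if and only if $\alpha$ and $\gamma$ meet exactly once.

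Cutting $T$ along a simple geodesic $\gamma$ of length $x$ gives a pair of pants with boundary lengths $x,x,L$. Let $h$ be the length of the seam between the two copies of $\gamma$, and let $d(x)$ be the length of $\gamma^*$. The altitude from $\partial T$ divides each hexagon into two congruent right-angled pentagons, which give
\begin{equation}\label{eq:pent}
\sinh\frac{d(x)}2=\frac{\cosh\frac x2}{\sinh\frac L4},\qquad
\sinh\frac h2\,\sinh\frac x2=\cosh\frac L4 .
\end{equation}
In particular, for fixed $L$, both $d(x)$ and
\begin{equation}\label{eq:f}
f(x)=\min\{x,\,2d(x)\}
\end{equation}
are strictly increasing functions of $x$.

\begin{lemma}\label{lm:fricke}
A one-holed torus is determined up to isometry by $L$ and the lengths of two simple geodesics which meet exactly once.
\end{lemma}

\begin{proof}
The two geodesics correspond to generators $A,B\in SL_2(\mathbb R)$, which we take with positive traces. The traces $t_1,t_2,t_3$ of $A,B,AB$ determine the group up to conjugation by an isometry, and they satisfy
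$$
t_1^2+t_2^2+t_3^2-t_1t_2t_3=2-2\cosh(L/2),
$$
see \cite{Go}. The two solutions $t_3$ are exchanged on replacing $B$ by $B^{-1}$.
\end{proof}

\section{Rigidity in Euler characteristic $-1$}\label{se:main}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $X$ be a one-holed torus or a pair of pants, and let $Y$ be any bordered surface.
\begin{enumerate}
\item If $X$ and $Y$ have the same Dirichlet spectrum, then they are isometric.
\item If $Y$ is orientable and $X$ and $Y$ have the same Neumann spectrum, then they are isometric.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{pr:sep} and Corollary \ref{co:inv}, the surface $Y$ is orientable and has area $2\pi$. So it is also a one-holed torus or a pair of pants. By the same results, $X$ and $Y$ have the same $L$ and the same $W^\pm$, and their doubles have the same length spectrum. The theorem thus reduces to the next two statements, which are proved in subsections \ref{ss:torus} and \ref{ss:pants}.
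\end{proof}

\begin{theorem}\label{th:torus}
Two one-holed tori with the same boundary length, whose doubles have the same length spectrum, are isometric.
\end{theorem}

\begin{theorem}\label{th:pants}
Let $X$ be a pair of pants, and let $Y$ be a pair of pants or a one-holed torus. If $X$ and $Y$ have the same functions $W^+$ and $W^-$, then they are isometric.
\end{theorem}

Both proofs rely on lower bounds for billiard trajectories in a one-holed torus, which we establish first.

\subsection{Short trajectories in a one-holed torus}\label{ss:short}

Let $\alpha$ be a shortest simple geodesic of $T$. Let $\beta$ be shortest among the simple geodesics which meet $\alpha$ exactly once. Denote their lengths by $a\le b$.

Cut $T$ along $\alpha$ to obtain a pair of pants $P$ with boundary components $\alpha_+$, $\alpha_-$ and $\partial T$. Let $h$ be the length of the seam from $\alpha_+$ to $\alpha_-$, let $w$ be the length of the seams from $\alpha_\pm$ to $\partial T$, and let $k$ be the length of the altitudes from $\alpha_\pm$.

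\begin{lemma}\label{lm:ineq}
We have $b\le2h$, $\;d(b)\le2w+h$, $\;h\le2k$ and $b\le2k$.
\end{lemma}

\begin{proof}
Closing up the seam from $\alpha_+$ to $\alpha_-$ by the shorter arc of $\alpha$ gives a simple closed curve which crosses $\alpha$ once. Joining the other two seams along $\alpha$ gives a simple arc which crosses $\alpha$ once. Hence
$$
b\le h+a/2,\qquad d(b)\le 2w+a/2 .
$$
Since $a\le b$, the first inequality gives $a/2\le h$. The first two claims follow.

By \eqref{eq:hex} and \eqref{eq:pent},
$$
\cosh k=\sinh h\,\sinh\tfrac a2=2\cosh\tfrac L4\,\cosh\tfrac h2 ,
$$
so $h\le 2k$. We also have $\cosh\frac b2\le\cosh(\frac h2+\frac a4)\le e^{a/4}\cosh\frac h2$. It therefore remains to check that $e^{a/4}\le2\cosh\frac L4$. This is clear if $e^{a/4}\le2$. Otherwise $\sinh\frac a4>\frac34$, and $h\ge a/2$ gives
$$
\cosh\tfrac L4=\sinh\tfrac h2\,\sinh\tfrac a2\ge2\sinh^2\tfrac a4\,\cosh\tfrac a4>\cosh\tfrac a4>\tfrac12e^{a/4}.\qedhere
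$$
\end{proof}

\begin{lemma}\label{lm:chord}
A chord of $T$ which crosses $\alpha$ has length at least $d(b)$. A chord disjoint from $\alpha$ has length at least $d(a)$, with equality only for $\alpha^*$.
\end{lemma}

\begin{proof}
The second statement is Lemma \ref{lm:pants}(b).

Suppose that the chord crosses $\alpha$ at least twice. Its first and last pieces in $P$ each have length at least $w$. A piece between two consecutive crossings is a chord of $P$ with both ends on $\alpha_+\cup\alpha_-$, so it has length at least $\min\{h,2k\}=h$. The total length is at least $2w+h\ge d(b)$.

Suppose that it crosses $\alpha$ once, at a point with copies $z_\pm\in\alpha_\pm$. Replace its two pieces by shortest paths in $P$ from $z_+$ and $z_-$ to $\partial T$. These paths are disjoint, because two shortest paths to the same set can meet only if one contains the other. They form a simple arc in $T$ which crosses $\alpha$ once. This arc is homotopic to some $\gamma^*$ such that $\gamma$ meets $\alpha$ exactly once, so its length is at least $d(b)$.
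\end{proof}

Let $S$ be the double of $T$, and let $\alpha'\subset S$ be the mirror image of $\alpha$.

\begin{lemma}\label{lm:closed}
Let $c$ be a closed geodesic of $S$ which is not a multiple of $\partial T$.
\begin{enumerate}
\item[(a)] The length of $c$ is at least $f(a)$. It is at least $a$ if $c$ is disjoint from $\partial T$.
\item[(b)] If $c$ crosses $\alpha\cup\alpha'$ transversally, its length is at least $f(b)$.
\end{enumerate}
The bounds $f(a)$ and $f(b)$ are both attained.
\end{lemma}

\begin{proof}
Project $c$ to a closed billiard trajectory $\bar c$ in $T$. It is either a closed geodesic of $T$ or the union of an even number of chords.

We begin with (b). The curve $\alpha$ cuts $\bar c$ into $n\ge1$ arcs in $P$. If $n=1$, the arc joins the two copies $z_\pm$ of one point of $\alpha$. A shortest path in $P$ from $z_+$ to $z_-$ is simple, and it closes up in $T$ to a curve which crosses $\alpha$ once. Hence $\bar c$ has length at least $b$.

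Let $n\ge2$. If at least two of the arcs join $\alpha_+$ to $\alpha_-$, the length is at least $2h\ge b$. Otherwise some arc returns to the side from which it starts. There are $n$ endpoints on each of $\alpha_+$ and $\alpha_-$, so there is then a returning arc on each side. Choose one on each side. There are two possibilities.
\begin{itemize}
\item One of the two arcs does not touch $\partial T$. It is then a chord of $P$, of length at least $2k\ge b$.
\item Both arcs touch $\partial T$. Choose a point of $\partial T$ on each. These two points divide $\bar c$ into two paths, each of which is a union of chords and crosses $\alpha$. By Lemma \ref{lm:chord}, the length is at least $2d(b)$.
\end{itemize}
This proves (b). It also shows that the length is at least $b$ when $\bar c$ crosses $\alpha$ and does not touch $\partial T$.

To prove (a), we may now assume that $\bar c$ does not cross $\alpha$. If it touches $\partial T$, it contains at least two chords and has length at least $2d(a)$. Otherwise it is a closed geodesic of $P$, and has length at least $a$ by Lemma \ref{lm:pants}(c).

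The bound $f(a)$ is attained by $\alpha$ or by the double of $\alpha^*$. The bound $f(b)$ is attained by $\beta$ or by the double of $\beta^*$.
\end{proof}

\subsection{Proof of Theorem \ref{th:torus}}\label{ss:torus}

Since $L$ is given, we can remove the multiples of $\partial T$ from the length spectrum of $S$. By Lemma \ref{lm:closed}(a), the least remaining length is $f(a)$. The function $f$ is strictly increasing and depends only on $L$, so this determines $a$.

The numbers $a$ and $L$ determine $P$, and hence the four-holed sphere obtained by doubling $P$ along $\partial T$. The closed geodesics of $S$ which do not cross $\alpha\cup\alpha'$ are those of this four-holed sphere, with its boundary geodesics identified in pairs. Their lengths and multiplicities are therefore known, and we remove them as well. By Lemma \ref{lm:closed}(b), the least remaining length is $f(b)$, which determines $b$. By Lemma \ref{lm:fricke}, the numbers $L,a,b$ determine $T$. \qed

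\subsection{Proof of Theorem \ref{th:pants}}\label{ss:pants}

By Proposition \ref{pr:boundary}, the surfaces $X$ and $Y$ have the same reduced list of boundary lengths. If this list has three entries, both surfaces are the pair of pants with these boundary lengths. A triple which reduces to two distinct entries $2x,2y$ is $(x,x,2y)$ or $(2x,y,y)$. A triple which reduces to a single entry $4x$ is $(x,x,2x)$. So if $X$ and $Y$ are not isometric, then, after exchanging them if necessary, we are in one of the following cases:
\begin{enumerate}
\item[(A)] $X$ and $Y$ are pairs of pants with boundary lengths $(x,x,2y)$ and $(2x,y,y)$, where $x<y$;
\item[(B)] $X$ is the pair of pants with boundary lengths $(x,x,2x)$, and $Y$ is a one-holed torus with $L=4x$.
\end{enumerate}
We shall see that in both cases the universal covers are isometric, and then apply the following lemma. The \emph{systole} of a surface is the length of its shortest closed geodesic, boundary components included.

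\begin{lemma}\label{lm:cover}
Two orientable bordered surfaces with isometric universal covers, the same area and the same function $W^+$ have the same systole.
\end{lemma}

\begin{proof}
Identify both universal covers with $\Omega$, so that the group $N$ is the same for both surfaces. The isometry group $\Gamma_\Omega$ of $\Omega$ is discrete, because it permutes the locally finite family of boundary lines and only finitely many isometries preserve two given ones. Since the areas are equal, the two reflection groups have the same finite index in $N\rtimes\Gamma_\Omega$, in which $N$ is normal. By \eqref{eq:index}, the elements of $N$ make the same contribution to $W^+(\ell)$ for the two surfaces, for every $\ell$.

Now let $\gamma\in G\setminus N$. One period of its axis projects to a closed curve of length $\ell(\gamma)$ in the surface. The free homotopy class of this curve is given by the image of $\gamma$ in $G/N=\Gamma$, which is non-trivial. So $\ell(\gamma)$ is at least the systole, and equality holds for a suitable translation in $\Gamma$. All terms of $W^+$ are positive. Hence the systole is the least $\ell$ for which $W^+(\ell)$ exceeds the contribution of $N$.
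\end{proof}

Consider the pair of pants with boundary lengths $(x,x,2y)$, where $x=y$ is allowed. By \eqref{eq:hex}, the two seams which end on the third boundary component have the same length $\delta$, given by
\begin{equation}\label{eq:delta}
\cosh\delta=\coth\tfrac x2\,\coth\tfrac y2 .
\end{equation}
Cutting along them gives a right-angled octagon $O(x,y)$ with consecutive sides
$$
x,\ \delta,\ y,\ \delta,\ x,\ \delta,\ y,\ \delta .
$$
The universal cover is tiled by copies of this octagon. At the two ends of a seam, a boundary side of length $x$ is continued by one of length $x$, and a side of length $y$ by one of length $y$. A right-angled polygon is determined by its sides, so adjacent tiles are mirror images of each other. The universal cover is therefore the region $\Omega(x,y)$ obtained from $O(x,y)$ by repeated reflection in the four seam sides.

\vskip 2mm
\noindent{\em Case} (A). Formula \eqref{eq:delta} is symmetric in $x$ and $y$, so $O(x,y)$ and $O(y,x)$ are congruent, by an isometry which matches the seam sides. Hence $X$ and $Y$ have isometric universal covers. By Lemma \ref{lm:pants}(c), their systoles are $x$ and $\min\{2x,y\}>x$. This contradicts Lemma \ref{lm:cover}.

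\vskip 2mm
\noindent{\em Case} (B). We use the notation of subsection \ref{ss:short} for $T=Y$. The doubles of $X$ and $Y$ have the same length spectrum. Let $m$ be its least element. Then $m\le x<L$, so $m=f(a)$ by Lemma \ref{lm:closed}(a).

We first show that $m<x$. The boundary of $X$ gives $W^-(x)>0$, so the reflection group of $Y$ contains a glide of length $x$. Its axis is not a mirror, since $x<L$. As $Y$ is orientable, the axis projects to a closed billiard trajectory of length $x$ with an odd number of bounces. If there are at least three, then $x\ge3d(a)>m$ by Lemma \ref{lm:chord}. If there is one, the trajectory is a geodesic loop with a corner. It is then non-contractible and strictly longer than the closed geodesic homotopic to it. By Lemma \ref{lm:closed}(a) we get $x>\min\{a,L\}$, and so again $x>a\ge m$.

Next we compute $m$ from $X$. Put $\kappa=\sqrt{\cosh x}/\sinh\frac x2$. For the boundary lengths $(x,x,2x)$, formulae \eqref{eq:hex} give $s_{13}=s_{23}=\delta$ and
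$$
\cosh\tfrac\delta2=\tfrac{\kappa}{\sqrt2},\qquad
\cosh\tfrac{s_{12}}2=\cosh k_3=\kappa,\qquad
\cosh k_1=\cosh k_2=2\kappa\cosh\tfrac x2 .
$$
By Lemma \ref{lm:pants}, the two seams of length $\delta$ are the shortest chords of $X$. A closed geodesic of length $m<x$ in the double of $X$ must cross $\partial X$. Hence $m=2\delta$, and the doubles of the two seams are two distinct closed geodesics of this length.

By \eqref{eq:pent} and \eqref{eq:delta},
$$
\sinh\frac{d(a)}2=\frac{\cosh\frac a2}{\sinh x},\qquad
\sinh\frac\delta2=\frac{\sqrt2\,\cosh\frac x2}{\sinh x}.
$$
Since $2d(a)\ge m=2\delta$, we obtain $a>x>m$. It follows that $m=f(a)=2d(a)$, that is, $d(a)=\delta$.

The double of $Y$ must also contain two distinct closed geodesics of length $m$. Since $m<a$ and $m<L$, both cross $\partial Y$, and each consists of exactly two chords of length $d(a)$. By Lemma \ref{lm:chord}, the only such geodesic which does not cross $\alpha\cup\alpha'$ is the double of $\alpha^*$. So one of the two crosses $\alpha\cup\alpha'$. Lemma \ref{lm:closed}(b) gives $f(b)\le m=f(a)$, and hence $b=a$.

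Let $Y_0$ be the orientable surface obtained from $O(x,x)$ by gluing opposite seam sides. It is a one-holed torus with boundary length $4x$. Its universal cover is again $\Omega(x,x)$, because all four boundary sides of the octagon are equal. The glued sides form two disjoint simple orthogeodesics of length $\delta=d(a)$. So $Y_0$ contains two simple geodesics of length $a$ which meet exactly once. By Lemma \ref{lm:fricke}, $Y$ is isometric to $Y_0$.

Thus $X$ and $Y$ have isometric universal covers. Their systoles are $x$ and $\min\{a,4x\}>x$, which contradicts Lemma \ref{lm:cover}. This completes the proof of Theorem \ref{th:pants}, and hence of Theorem \ref{th:main}. \qed

\section{Conclusion}\label{se:con}

Theorem \ref{th:main} settles the Dirichlet and Neumann inverse problems for orientable bordered surfaces of the least possible area. We mention two cases which our arguments do not cover.

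The first concerns the non-orientable bordered surfaces of the same area, the one-holed Klein bottle and the two-holed projective plane. We have not shown that they are spectrally rigid. Nor have we excluded that one of them is Neumann isospectral to an orientable surface. The examples of \cite{BW} show that this cannot be excluded by an argument valid in all topological types.

The second concerns the genus of larger orientable surfaces. By Proposition \ref{pr:boundary}, the boundary lengths of two isospectral surfaces can differ only by exchanges of two components of equal length for one component of twice that length. Subsection \ref{ss:pants} rules out such exchanges in Euler characteristic $-1$. We do not know whether they occur for connected orientable surfaces of larger area.

\begin{thebibliography}{99}

\bibitem{BW} P.~B\'erard and D.~L.~Webb, \emph{One can't hear orientability of surfaces}, arXiv:2008.12498.

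\bibitem{BoSt} J.~Bolte and F.~Steiner, \emph{The Selberg trace formula for bordered Riemann surfaces}, Comm. Math. Phys. \textbf{156} (1993), 1--16.

\bibitem{Bu} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem{BS} P.~Buser and K.-D.~Semmler, \emph{The geometry and spectrum of the one holed torus}, Comment. Math. Helv. \textbf{63} (1988), 259--274.

\bibitem{DR1} P.~G.~Doyle and J.~P.~Rossetti, \emph{Isospectral hyperbolic surfaces have matching geodesics}, New York J. Math. \textbf{14} (2008), 193--204.

\bibitem{DR2} P.~G.~Doyle and J.~P.~Rossetti, \emph{Laplace-isospectral hyperbolic $2$-orbifolds are representation-equivalent}, preprint, 2011.

\bibitem{Go} W.~M.~Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, in: Handbook of Teichm\"uller theory, Vol.~II, European Mathematical Society, 2009.

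\bibitem{Gu} L.~Guillop\'e, \emph{Sur la distribution des longueurs des g\'eod\'esiques ferm\'ees d'une surface compacte \`a bord totalement g\'eod\'esique}, Duke Math. J. \textbf{53} (1986), 827--848.

\bibitem{Ha} A.~Haas, \emph{Length spectra as moduli for hyperbolic surfaces}, Duke Math. J. \textbf{52} (1985), 923--934.

\bibitem{Hu} H.~Huber, \emph{Zur analytischen Theorie hyperbolischer Raumformen und Bewegungsgruppen}, Math. Ann. \textbf{138} (1959), 1--26.

\bibitem{Su} T.~Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. \textbf{121} (1985), 169--186.

\bibitem{Vi} M.-F.~Vign\'eras, \emph{Vari\'et\'es riemanniennes isospectrales et non isom\'etriques}, Ann. of Math. \textbf{112} (1980), 21--32.

\bibitem{Wo} S.~Wolpert, \emph{The length spectra as moduli for compact Riemann surfaces}, Ann. of Math. \textbf{109} (1979), 323--351.

\end{thebibliography}

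\end{document}
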